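\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dvol}{d\mathrm{vol}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wto}{\rightharpoonup^*}
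\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\vol}{vol}

\title[The parabolic $U(1)$-Higgs equations at large energy]{The parabolic $U(1)$-Higgs equations at large energy:\\ Brakke flows up to the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parise, Pigati and Stern proved that the gradient flow of the self-dual $U(1)$-Higgs energy on a closed $n$-manifold converges to an integral $(n-2)$-Brakke flow when the energy stays bounded as $\eps\to0$. We determine how far this hypothesis can be relaxed. On an arbitrary Riemannian manifold, if the local energy is $o(\eps^{-2})$, the normalized energy measures converge to a Brakke flow of varifolds of dimensions $n-2$ and $n-1$. If it is $o(\eps^{-1})$, the limit has dimension $n-2$, and if it is bounded, the limit is integral. All three ranges are optimal. The results apply to initial data independent of $\eps$, and the proof uses no monotonicity formula for the flow.
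\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Brakke's theory \cite{Brakke} continues mean curvature flow past singularities by replacing submanifolds with varifolds and the equation with an inequality for the mass. One source of such flows is the singular limit of a semilinear parabolic equation whose solutions concentrate their energy on thin sets. For hypersurfaces this is the Allen--Cahn equation. Ilmanen \cite{Ilmanen} showed that its energy measures converge to a Brakke flow, and Tonegawa \cite{Tonegawa} showed that the limit is integral.

In codimension two the same role is played by the system
\begin{equation}\label{gf}
\left\{\begin{aligned}
\de_tu_t&=-\nabla_t^*\nabla_tu_t+\tfrac1{2\eps^2}(1-|u_t|^2)u_t,\\
\de_t\alpha_t&=-d^*\omega_t+\eps^{-2}\ang{iu_t,\nabla_tu_t}
\end{aligned}\right.
\end{equation}
for a section $u_t$ of a Hermitian line bundle and a metric connection $\nabla_t=\nabla_{\rm ref}-i\alpha_t$ with curvature $-i\omega_t$. It is the gradient flow of the self-dual $U(1)$-Higgs energy
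$$E_\eps(u,\nabla)=\int_Me^\eps\,\dvol,\qquad e^\eps:=|\nabla u|^2+\eps^2|\omega|^2+\frac{(1-|u|^2)^2}{4\eps^2}.$$
We write $\mu_t^\eps:=e^\eps(\cdot,t)\,\dvol$. Building on \cite{PS,PPSgamma}, Parise, Pigati and Stern \cite[Theorem~1.1]{PPS} proved the following: if $M$ is closed and oriented and $E_\eps(u_0^\eps,\nabla_0^\eps)\le\Lambda$, then a subsequence of $\frac1{2\pi}\mu_t^\eps$ converges to an integral $(n-2)$-Brakke flow. Later work on critical points, such as \cite{DHP,BGH,LO}, has refined the description of the concentration set in the same energy regime.

A uniform energy bound is restrictive. A vortex sheet costs $2\pi$ per unit area, so the bound allows only boundedly many sheets. A domain wall has energy of order $\eps^{-1}$, and a typical initial datum independent of $\eps$ has energy of order $\eps^{-2}$. Our main result covers all energies below $\eps^{-2}$, and is purely local. In the statement, $\cT^\eps$ is the stress-energy tensor and $J^\eps$ the gauge-invariant Jacobian, both recalled in Section~\ref{sec.pre}.

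\begin{theorem}\label{main}
Let $(M^n,g)$, $n\ge3$, be a Riemannian manifold without boundary, not necessarily compact, complete or orientable, and let $I\subseteq\R$ be an open interval. For a sequence $\eps\to0$, let $(u_t^\eps,\nabla_t^\eps)_{t\in I}$ be smooth solutions of \eqref{gf} on Hermitian line bundles $L^\eps\to M$. Suppose that, for some numbers $\Lambda_\eps\ge1$,
\begin{equation}\label{hyp}
\int_Ke^\eps\,\dvol\,dt\le C_K\Lambda_\eps\quad\text{for every compact }K\subset M\times I,
\end{equation}
and that $\eps^2\Lambda_\eps\to0$. Then, along a subsequence, $\Lambda_\eps^{-1}\mu_t^\eps\wto\mu_t$ for every $t\in I$, and the following hold.
\begin{enumerate}[(i)]
\item The family $(\mu_t)$ is a Brakke flow of varifolds $V_t$ of dimensions $n-2$ and $n-1$, in the sense of Definition~\ref{def.brakke}.
\item If $\eps\Lambda_\eps\to0$, then the $V_t$ have dimension $n-2$. Moreover, there are fields of $(n-2)$-planes $P^\eps$ such that $V_t\otimes dt$ is the limit of $\Lambda_\eps^{-1}e^\eps\,\delta_{P^\eps}\,\dvol\,dt$ and, for every compact $K\subset M\times I$,
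\begin{equation}\label{equi}
\int_K\left(|\cT^\eps-e^\eps P^\eps|+\big|e^\eps-|J^\eps|\big|+\Big|\eps^2|\omega^\eps|^2-\frac{(1-|u^\eps|^2)^2}{4\eps^2}\Big|\right)=o(\Lambda_\eps).
\end{equation}
\item If $\Lambda_\eps=1$, then $\frac1{2\pi}V_t$ is an integral varifold for a.e.\ $t$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{closed}
If $M$ is closed, the solutions are smooth on $M\times[0,\infty)$, and $E_\eps(u_0^\eps,\nabla_0^\eps)\le C\Lambda_\eps$ with $1\le\Lambda_\eps=o(\eps^{-2})$, then the conclusions of Theorem~\ref{main} hold on $[0,\infty)$, the initial time included.
\end{corollary}

The case $\Lambda_\eps=1$ of the corollary is \cite[Theorem~1.1]{PPS}, which our proof does not use. Part (iii) of Theorem~\ref{main} also gives the extension to noncompact manifolds anticipated in \cite[Remark~1.2]{PPS}, under a local energy bound and with no condition at infinity. None of the three ranges can be enlarged.

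\begin{theorem}\label{sharp}
On $\R^n$, $n\ge3$, there are solutions of \eqref{gf} satisfying \eqref{hyp} and $\Lambda_\eps^{-1}\mu_t^\eps\wto\mu_t$, of each of the following kinds.
\begin{enumerate}[(a)]
\item $\Lambda_\eps=\eps^{-2}$, and $(\mu_t)$ is not a Brakke flow of varifolds of any dimensions.
\item $\Lambda_\eps=\eps^{-1}$, and $(\mu_t)$ is not a Brakke flow of varifolds of dimension $n-2$.
\item $\Lambda_\eps=o(\eps^{-2})$ is any prescribed sequence tending to infinity, and $\mu_t$ is $2\pi$ times Lebesgue measure.
\end{enumerate}
\end{theorem}

The proof in \cite{PPS} obtains density bounds from a Huisken-type monotonicity formula. It gets the sharp constant in Brakke's inequality from the fact that typical blow-ups are planar vortices of finite energy. For unbounded $\Lambda_\eps$ there is no upper density bound, and blow-ups may be walls or infinite lattices. What has to be proved is that $\cT^\eps$ is nonnegative on average, which is equivalent to the bound needed for Brakke's inequality.

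We argue as follows. An $L^2$ estimate shows that the nonnegative tensor $e^\eps\Id-\cT^\eps$ has trace at most $2e^\eps$, up to a negligible error. Almost all of the energy lies in $O(\Lambda_\eps\eps^{2-n})$ balls of radius $\eps$, and this set has small $d$-dimensional content when
$$\eps^{d-n+2}\Lambda_\eps\to0.$$
A tensor field with bounded divergence which concentrates on such a set has local averages of rank less than $d$. Combined with the trace bound, this one fact gives nonnegativity for $d=n$, the dimension of the limit for $d=n-1$, and a lower density bound for $d=n-2$.

The relation between concentration and rank is not new. For a fixed measure it is due to De Philippis and Rindler \cite{DR} and to Arroyo-Rabasa, De Philippis, Hirsch and Rindler \cite{ADHR}. For sequences and $d=n$ it is essentially a case of Bouchitt\'e's vanishing mass conjecture, proved by Gennaioli and Rindler \cite{GR}. Related estimates on thin sets appear in \cite{FT,DGPR}, and \cite{DR} has been applied to vectorial Allen--Cahn systems in \cite{DFWW}. We give a complete proof of the version we need (Lemma~\ref{rank}), based on Allard's strong constancy lemma \cite{Allard86}. The comparison functions of Section~\ref{sec.disc} and the slicing scheme of Section~\ref{sec.int} are adapted from \cite{PS,PPS}. Treating the stress-energy tensor as a generalized varifold is an idea of Ambrosio and Soner \cite{AS}.

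Initial data independent of $\eps$ have exactly the energy excluded by Theorem~\ref{sharp}(a). We show that the flow brings them into the range of Theorem~\ref{main} at once, at a level determined by their zero set.

\begin{theorem}\label{fixed}
Let $M$ be closed, let $(u_0,\nabla_0)$ be a smooth pair with $|u_0|\le1$, and let $(u_t^\eps,\nabla_t^\eps)$ solve \eqref{gf} with this initial datum. Then, for small $\eps$,
\begin{equation}\label{gen}
E_\eps(u_t^\eps,\nabla_t^\eps)\le C+C\eps\int_M(\eps^2+|u_0|^2)^{-3/2}\quad\text{for all }t\ge2\eps^2|\log\eps|.
\end{equation}
Consequently, part (i), (ii) or (iii) of Theorem~\ref{main} applies on $(0,\infty)$ according as $\vol\{|u_0|\le r\}$ is $o(1)$, $o(r)$ or $O(r^2)$ as $r\to0$. In particular, if $u_0$ is transverse to the zero section, a subsequence of $\frac1{2\pi}\mu_t^\eps$ converges for $t>0$ to an integral Brakke flow.
\end{theorem}

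Generation results of this kind are classical for the Allen--Cahn equation \cite{Chen,Soner}. For the Ginzburg--Landau equation without magnetic field, whose Brakke limit is studied in \cite{BOS}, see \cite{KL} for generation of vortices in dimension two and \cite{CC} for data of infinite energy.

\begin{remark}
We leave two points open. The example in Theorem~\ref{sharp}(a) has a large magnetic field, and we do not know whether part (i) of Theorem~\ref{main} survives at energy $\eps^{-2}$ under the additional assumption $2\eps^2|\omega|\le1-|u|^2$. Also, in Theorem~\ref{fixed} we do not identify the limit of $\mu_t$ as $t\to0^+$. The limit flow is nonzero whenever $c_1(L)$ is not torsion and $\Lambda_\eps=1$, because $J^\eps$ represents $2\pi c_1(L)$ and $|J^\eps|\le e^\eps$.
\end{remark}

\subsection{Outline of the paper}
Section~\ref{sec.pre} fixes notation, and Section~\ref{sec.disc} contains the local estimates. The rank lemma is proved in Section~\ref{sec.rank} and used in Section~\ref{sec.equi} to construct the limit varifolds. Section~\ref{sec.int} treats rectifiability and integrality. Section~\ref{sec.brakke} proves Brakke's inequality and completes the proof of Theorem~\ref{main}. Theorems~\ref{sharp} and~\ref{fixed} are proved in Sections~\ref{sec.sharp} and~\ref{sec.fixed}.

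\section{Preliminaries and notation}\label{sec.pre}

We usually omit the indices $\eps$ and $t$, and the measures $\dvol$ and $dt$. Constants $C$ are independent of $\eps$ but may depend on the compact sets under consideration. The Levi-Civita connection is $D$, and planes are identified with orthogonal projections. Set
$$w:=\frac{1-|u|^2}2,\qquad p:=\eps|\nabla u|,\qquad b:=\eps^2|\omega|,\qquad\text{so that}\quad e=\frac{p^2+b^2+w^2}{\eps^2}.$$
Let $\psi(X,X'):=2\ang{i\nabla_Xu,\nabla_{X'}u}$ and $J:=\psi+2w\omega$. Then $|\psi|\le|\nabla u|^2$ and $|J|\le e$. Let $\hat\omega:=\omega/|\omega|$, with $\hat\omega:=0$ where $\omega=0$, and define
\begin{equation}\label{defect}
\eta:=|\nabla u|^2-\ang{\psi,\hat\omega}\ge0,\qquad\cD:=e-\ang{J,\hat\omega}=\eta+\frac{(w-b)^2}{\eps^2}.
\end{equation}

For a tangent vector $X$ put $Y(X):=(\nabla_Xu,\eps\,\iota_X\omega)$, and let $Z:=(\de_tu,\eps\,\de_t\alpha)$. The stress-energy tensor is
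$$\cT:=e\,\Id-\cN,\qquad\text{where}\quad\cN(X,X):=2|Y(X)|^2.$$
Thus $\cN\ge0$ and
\begin{equation}\label{trace}
\tr\cN-2e=\frac{2(b^2-w^2)}{\eps^2}.
\end{equation}
Solutions of \eqref{gf} satisfy the local identities \cite[Section~3]{PPS}
\begin{equation}\label{ident}
\dv\cT(X)=-2\ang{Y(X),Z},\qquad\frac d{dt}\int_M\phi e=\int_M\big(e\,\de_t\phi-2\phi|Z|^2+\dv\cT(d\phi)\big),
\end{equation}
for $\phi$ of class $C^1$ with compact support in space. In particular $|\dv\cT|\le C\sqrt e\,|Z|$.

\subsection{Bochner formulae}
We have $(\de_t+\Delta_H)\omega=\eps^{-2}(\psi-|u|^2\omega)$, where $\Delta_H$ is the Hodge Laplacian. Write
$$\cL:=\de_t-\Delta+\eps^{-2}|u|^2.$$
The Bochner formulae of \cite[Section~2.1]{PPS} and Kato's inequality give, in the sense of distributions,
\begin{equation}\label{boch}
\cL w=\frac{p^2}{\eps^2},\qquad\cL b\le\ang{\psi,\hat\omega}+Cb\le\frac{p^2}{\eps^2}+Cb,\qquad\cL p\le\frac{(w+2b)p}{\eps^2}+Cp.
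\end{equation}
Here $C$ depends only on a local bound for the curvature of $M$.

\subsection{Brakke flows of varifolds}
By Theorem~\ref{sharp}(c) we must allow varifolds that are not rectifiable. A varifold with dimensions in $\mathsf D\subseteq\{1,\dots,n\}$ is a Radon measure on the union of the Grassmann bundles of $k$-planes, $k\in\mathsf D$.

\begin{definition}\label{def.brakke}
A family $(\mu_t)_{t\in I}$ of Radon measures is a \emph{Brakke flow of varifolds with dimensions in $\mathsf D$} if there are such varifolds $V_t$, with weight $\mu_t$ for a.e.\ $t$, and a field $v\in L^2_{\rm loc}(V_t\otimes dt)$ with $v(x,S,t)\perp S$, satisfying the following. For a.e.\ $t$,
\begin{equation}\label{fv}
\int\dv_SX\,dV_t=-\int\ang{X,v}\,dV_t\quad\text{for all vector fields }X\in C^1_c,
\end{equation}
and for all $s<t$ and all nonnegative $\phi\in C^2_c(M\times I)$,
\begin{equation}\label{brakke}
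\mu_t(\phi_t)-\mu_s(\phi_s)\le\int_s^t\int\big(\de_t\phi+\ang{d\phi,v}-\phi|v|^2\big)\,dV_{t'}\,dt'.
\end{equation}
\end{definition}

By \eqref{fv}, the average of $v$ over the planes at $x$ is the generalized mean curvature $H(x)$. By Jensen's inequality, \eqref{brakke} remains true with $H$ in place of $v$. If $V_t$ is rectifiable, then $v=H$, the mean curvature is normal, and \eqref{brakke} is the integrated form of Brakke's inequality used in \cite{PPS}.

These flows obey the usual spherical barriers. In $\R^n$, the function $\phi=(R^2-2kt-|x-x_0|^2)_+^3$ satisfies $\de_t\phi\le\tr_SD^2\phi$ whenever $\dim S\le k$. Hence \eqref{fv} and \eqref{brakke} imply that
\begin{equation}\label{barrier}
t\mapsto\int(R^2-2kt-|x-x_0|^2)_+^3\,d\mu_t\quad\text{is nonincreasing if }k\ge\max\mathsf D.
\end{equation}

\section{Discrepancy bounds and limit measures}\label{sec.disc}

Until the end of Section~\ref{sec.brakke}, the solutions under consideration satisfy the hypotheses of Theorem~\ref{main}, and $\Lambda=\Lambda_\eps$. Taking $\phi=\chi^2$ in \eqref{ident} and using Young's inequality, we get
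\begin{equation}\label{locen}
\frac d{dt}\int_M\chi^2e+\int_M\chi^2|Z|^2\le C\int_M(|d\chi|^2+|\chi\,\de_t\chi|)e.
\end{equation}
So, for compact sets $U\subseteq M$ and $I'\subset I$,
\begin{equation}\label{bounds}
\sup_{t\in I'}\mu_t^\eps(U)+\int_{U\times I'}\big(|Z|^2+|\dv\cT|\big)\le C\Lambda.
\end{equation}

\subsection{Discrepancy bounds}
We measure the failure of the Modica-type inequalities $b\le w$ and $p\le2w$ by the single function
$$\zeta:=\max\{p-2w,\ 2b-2w,\ 0\}.$$
For any pair $(u,\nabla)$ we have $\max\{p,2b\}\le2w+\zeta$, hence $-2w\le\zeta$, and also $\zeta\le C\eps\sqrt e$. Together with \eqref{trace}, this gives
\begin{equation}\label{point}
e\le C\frac{w^2+\zeta^2}{\eps^2},\qquad\tr\cN-2e\le C\frac\zeta\eps\sqrt e,
\end{equation}
and, for every $\delta>0$,
\begin{equation}\label{low}
e\le C\frac{\delta|w|+\zeta^2}{\eps^2}\quad\text{on }\{w\le\delta\}.
\end{equation}

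\begin{proposition}\label{disc}
For every compact $K\subset M\times I$,
$$\sup_K\big(|u|+p+b+\eps^3|D\omega|\big)\le C,\qquad\int_K\frac{\zeta^2}{\eps^2}=o(\Lambda),\qquad\int_K\frac{|w|}{\eps^2}\le C\Lambda.$$
\end{proposition}

\begin{proof}
By \eqref{boch},
$$\cL(2b-2w)\le Cb,\qquad\cL(p-2w)\le\eps^{-2}p(w+2b-2p)+Cp.$$
Where $\zeta=p-2w$ we have $p\ge2b$ and $p\ge2w$, so $w+2b-2p\le0$. Kato's inequality for a maximum therefore gives
\begin{equation}\label{zeta}
\cL\zeta\le C\max\{p,2b\}\le C(\zeta+1).
\end{equation}
The $L^2$ norm of $\zeta$ on compact sets is at most $C\eps\sqrt\Lambda\le C$. The local maximum principle for subsolutions of the heat equation, applied to $\zeta+1$, shows that $\zeta$ is locally bounded. Since $|u|^2$, $p$ and $2b$ are at most $1+\zeta$, they are locally bounded too. Then $|(\de_t+\Delta_H)\omega|\le C\eps^{-4}$ and $|\omega|\le C\eps^{-2}$, so the interior gradient estimate on parabolic cylinders of radius $\eps$ gives $|D\omega|\le C\eps^{-3}$.

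Let $\chi\in C_c^\infty(M\times I)$ be nonnegative and equal to $1$ on $K$. Testing the first inequality in \eqref{zeta} with $\chi^2\zeta$, we find
\begin{equation}\label{cacc}
\int\Big(|d(\chi\zeta)|^2+\frac{|u|^2}{\eps^2}\chi^2\zeta^2\Big)\le C\int_{\spt\chi}\eps^2e\le C\eps^2\Lambda.
\end{equation}
At each time, the set $\Omega_t:=\{|u|^2<\frac12\}\cap\spt\chi(\cdot,t)$ has volume at most $C\eps^2\Lambda$, by \eqref{bounds}. The H\"older and Sobolev inequalities give
$$\int_{\Omega_t}\chi^2\zeta^2\le C(\eps^2\Lambda)^{2/n}\int_M\big(|d(\chi\zeta)|^2+\chi^2\zeta^2\big).$$
Outside $\Omega_t$ we use the second term in \eqref{cacc}. Altogether,
$$\int\chi^2\zeta^2\le C\big((\eps^2\Lambda)^{2/n}+\eps^2\big)\eps^2\Lambda=o(\eps^2\Lambda).$$

Finally, $(\de_t-\Delta+\eps^{-2})w=\eps^{-2}(p^2+2w^2)$, so $(\de_t-\Delta+\eps^{-2})|w|\le2e$. Testing with $\chi$ gives
$$\int\frac{\chi|w|}{\eps^2}\le C\int_{\spt\chi}(e+|w|)\le C\Lambda+C\eps\sqrt\Lambda\le C\Lambda.\qedhere$$
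\end{proof}

\subsection{Passing to the limit}
For $\chi\in C_c^\infty(M)$, \eqref{locen} and \eqref{bounds} show that the functions $t\mapsto\Lambda^{-1}\mu_t^\eps(\chi^2)$ are locally bounded, with derivative locally bounded above, uniformly in $\eps$. As in \cite{Ilmanen}, Helly's selection theorem and a diagonal argument give a subsequence along which $\Lambda^{-1}\mu_t^\eps\wto\mu_t$ for every $t\in I$.

By dominated convergence, $\Lambda^{-1}e\,\dvol\,dt\wto\mu:=\mu_t\otimes dt$. Since $|\cT|\le Ce$, we may also assume that
$$\Lambda^{-1}\cT\,\dvol\,dt\wto A\mu$$
for a bounded field $A$ of symmetric endomorphisms. From $\cN\ge0$, \eqref{point} and Proposition~\ref{disc} we get
\begin{equation}\label{easy}
A\le\Id,\qquad\tr A\ge n-2\qquad\mu\text{-a.e.}
\end{equation}

\section{Concentration and the rank of the stress-energy tensor}\label{sec.rank}

\subsection{Two lemmas in Euclidean space}
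The divergence of a matrix field is taken row by row. The first lemma is a variant of Allard's strong constancy lemma \cite{Allard86}; compare \cite{DR}.

\begin{lemma}\label{const}
Let $f_k\ge0$, $X_k$ and $h_k$ be scalar, matrix and vector fields on $\R^d$, each of them bounded and all supported in a fixed ball, with
$$\nabla f_k=\dv X_k+h_k,\qquad\|h_k\|_{L^1}\le C.$$
Suppose that $X_k=X_k^0+\sum_{i\ge1}X_k^i$ is a finite sum of bounded fields supported in that ball, where $\|X_k^0\|_{L^1}\to0$ and $\sum_{i\ge1}\|X_k^i\|_{L^1}\le C$. Suppose also that each $X_k^i$, $i\ge1$, has integral zero and is supported in a ball of radius $r_{k,i}$, with $\sum_ir_{k,i}^d\to0$. Then $(f_k)$ is precompact in $L^1$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the gradient of the fundamental solution of $\Delta$. Then
$$f_k=\Gamma*\nabla f_k=\mathcal RX_k+\Gamma*h_k,$$
where $\mathcal R=\Delta^{-1}\dv\dv$ is a Calder\'on--Zygmund operator. Along a subsequence, $\Gamma*h_k\to f$ in $L^1_{\rm loc}$. Since $X_k\to0$ as distributions, $f_k\to f$ as distributions.

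By the weak $(1,1)$ bound, $\mathcal RX_k^0\to0$ in measure. For $R\ge2$, enlarge the ball of $X_k^i$ by the factor $R$. Outside the enlarged ball, $\mathcal RX_k^i$ has $L^1$ norm at most $CR^{-1}\|X_k^i\|_{L^1}$, because $X_k^i$ has integral zero. For fixed $R$, the union of the enlarged balls has measure tending to zero. As $R$ is arbitrary, $\mathcal RX_k\to0$ in measure, and so $f_k\to f$ locally in measure.

Since $f_k\ge0$, dominated convergence gives $(f-f_k)_+\to0$ in $L^1_{\rm loc}$. Together with convergence as distributions, this yields $f_k\to f$ in $L^1$.
\end{proof}

Let $\sigma_d(T)$ be the $d$-th largest singular value of an $n\times n$ matrix $T$. For a density $\rho\ge0$ on $\R^n$ we write $\rho(E):=\int_E\rho$ and
$$\mathcal M_d\rho(x):=\sup_{r>0}r^{-d}\rho(B_r(x)).$$

\begin{lemma}\label{rank}
Let $1\le d\le n$. Let $\rho_k\ge0$ be continuous functions and $T_k$ be $C^1$ matrix fields on $\R^n$, supported in a fixed ball, such that
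$$|T_k|\le C\rho_k,\qquad\int(\rho_k+|\dv T_k|)\le C,\qquad\rho_k(\{\mathcal M_d\rho_k\le\lambda\})\to0\quad\text{for every }\lambda>0.$$
Then there are finite Borel partitions $\cP_k$ of that ball, with mesh tending to zero, such that
$$\sum_{Q\in\cP_k}\sigma_d\Big(\int_QT_k\Big)\to0.$$
\end{lemma}

\begin{proof}
We omit the index $k$ and write $T=A\rho$ with $|A|\le C$. For an integer $m=m_k$ put $\kappa:=m^{-2}$ and $\lambda:=\kappa^{-2d}$. If $m_k\to\infty$ slowly enough, there are compact sets $G\subseteq\{\mathcal M_d\rho>\lambda^{2m+2}\}$ with $\rho(\R^n\setminus G)\to0$.

\emph{Step 1: stopping radii.} For $x\in G$ and $1\le j\le2m+2$, let $r_j(x)$ be the largest $r>0$ with $\rho(B_r(x))\ge\lambda^jr^d$. Then $r_j(x)\le C\kappa^2$, and
\begin{equation}\label{stop}
\rho(B_s(x))\le\lambda^js^d\quad\text{for }s\ge r_j(x),\text{ with equality for }s=r_j(x).
\end{equation}
Let $x,y\in G$ and $i<j$. Comparing $B_{r_j(x)}(x)$ with the ball centered at $y$ of radius $r_j(x)+|x-y|+r_i(y)$, we obtain from \eqref{stop}, for large $k$,
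\begin{equation}\label{compare}
r_j(x)\le2\kappa^2\big(|x-y|+r_i(y)\big).
\end{equation}

\emph{Step 2: partitions.} For each even $j$, Besicovitch's theorem gives a finite set $G_j\subseteq G$ such that the balls $B_{r_j(y)}(y)$, $y\in G_j$, cover $G$ with bounded overlap. By \eqref{stop}, $\sum_{y\in G_j}\rho(B_{2r_j(y)}(y))\le C$. For each $y\in G_j$ choose $s_y\in[r_j(y),2r_j(y)]$ such that the shell
$$\big\{x:\big||x-y|-s_y\big|<\kappa r_j(y)\big\}$$
has mass at most $C\kappa\,\rho(B_{2r_j(y)}(y))$. The union of all the shells, over all even $j$, has mass at most $Cm\kappa\to0$.

Let $\cF_j:=\{B_{s_y}(y):y\in G_j\}$. Let $\cP^j$ be the partition of $\R^n$ generated by the balls of $\cF_2,\cF_4,\dots,\cF_j$, and let $A_j$ be the conditional expectation of $A$ on $\cP^j$ with respect to $\rho\,dx$. The increments $A_{j+2}-A_j$ are orthogonal in $L^2(\rho\,dx)$. We can therefore fix an even $j\le2m$ with
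$$\int|A_{j+2}-A_j|^2\rho\le\frac Cm.$$

\emph{Step 3: good points.} Let $x\in G$ lie in no shell, and put $r:=r_{j+1}(x)$. Consider a ball $B_{s_y}(y)\in\cF_i$ with $i\le j$, and let $\ell$ be the distance from $x$ to its boundary. Then $\ell\ge\kappa r_i(y)$, so $|x-y|+r_i(y)\le4\ell/\kappa$, and \eqref{compare} gives $2r\le16\kappa\ell<\ell$. Hence $B_{2r}(x)$ lies in a single cell of $\cP^j$.

The density
$$\beta:=|A_{j+2}-A_j|\rho+\mathbf 1_{\R^n\setminus G}\,\rho+\kappa|\dv T|$$
has total mass at most $\gamma^2$, for some positive $\gamma=\gamma_k\to0$. Call a point $x$ as above \emph{good} if $\beta(B_{2r}(x))\le\gamma\rho(B_r(x))$. At the other points, \eqref{stop} gives $\rho(B_{2r}(x))\le2^d\gamma^{-1}\beta(B_{2r}(x))$, so by Besicovitch's theorem they have total mass at most $C\gamma$. Thus the good points carry all but $o(1)$ of the mass.

We claim that $\sigma_d(A_j(x))\to0$ uniformly over good points $x$. This proves the lemma, since it gives
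$$\sum_{Q\in\cP^j}\sigma_d\Big(\int_QT\Big)=\int\sigma_d(A_j)\rho\to0.$$
Indeed, the cells contained in a ball of $\cF_j$ have diameter at most $C\kappa^2$. The remaining cells miss $G$, so they have total mass $o(1)$ and may be subdivided at will.

\emph{Step 4: proof of the claim.} Otherwise, along a subsequence there are good points $x=x_k$ with $A_j(x)\to A_0$, where $A_0$ has rank at least $d$. Consider the balls of $\cF_{j+2}$ that meet $B_{3r/2}(x)$. By \eqref{compare} their radii are at most $C\kappa^2r$, so they lie in $B_{2r}(x)$. By \eqref{stop} and bounded overlap, their radii satisfy
$$\sum s_y^d\le C\lambda^{-j-2}\rho(B_{2r}(x))\le C\lambda^{-1}r^d.$$
Rescale $B_r(x)$ to the unit ball, and normalize $\rho$ and $T$ by the same factor so that $\rho(B_1)=1$. Then $\rho(B_2)\le2^d$ and, since $x$ is good and $r\le\kappa$,
$$\int_{B_2}\big(|\dv T|+|A_{j+2}-A_0|\rho\big)+\rho(B_2\setminus G)\to0.$$
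The rescaled balls $B^i$ have centers $y_i$ and radii $s_i$ with $\sum s_i^d\to0$. Their union $W$ contains $G\cap B_{3/2}$. Split $W$ into disjoint sets $W_i\subseteq B^i$, each a union of cells of $\cP^{j+2}$. Fix $\chi\in C_c^\infty(B_{3/2})$ with $\chi\ge0$ and $\chi=1$ on $B_1$. Then
\begin{equation}\label{atoms}
\chi(A-A_0)\rho=\sum_i\chi(y_i)\mathbf 1_{W_i}(A-A_{j+2})\rho+o(1)\quad\text{in }L^1,
\end{equation}
and each term of the sum has integral zero.

Choose a $d\times n$ matrix $\Pi$ with orthonormal rows such that $A_0\Pi^t$ is injective, and a $d\times n$ matrix $\Xi$ with $\Xi A_0\Pi^t=\Id$. Let $\Pi_*$ denote integration over the fibers of $\Pi:\R^n\to\R^d$, and put $f_k:=\Pi_*(\chi\rho)$. Then
$$\nabla f_k=\Pi_*\big(\Xi\dv(\chi T)\big)-\dv\Pi_*\big(\Xi\,\chi(A-A_0)\rho\,\Pi^t\big).$$
By \eqref{atoms} and Lemma~\ref{const}, $(f_k)$ is precompact in $L^1$, hence equi-integrable. But the Lebesgue measure of $\Pi(W)$ tends to zero, whereas $\int_{\Pi(W)}f_k\ge\rho(B_1\cap G)\to1$. This is a contradiction.
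\end{proof}

\subsection{Application to the stress-energy tensor}
The next statement involves no time variable, and it allows small normalizing constants.

\begin{definition}
Let $U\subset\R^n$ be a ball, with metrics $g_k$ converging smoothly to a metric on $\bar U$. Let $\eps_k\to0$ and $\Lambda_k>0$. A sequence of smooth pairs over $(U,g_k)$ is \emph{admissible} if, with $\eps=\eps_k$,
$$\sup_U\big(|u|+p+b+\eps^3|D\omega|\big)\le C,\qquad\int_U\Big(e+|\dv\cT|+\frac{|w|}{\eps^2}\Big)\le C\Lambda_k,\qquad\int_U\frac{\zeta^2}{\eps^2}=o(\Lambda_k).$$
\end{definition}

Let $\tau$ denote the sum of the $n-2$ smallest eigenvalues of $\cN$.

\begin{proposition}\label{three}
Consider an admissible sequence, a nonnegative $\chi\in C_c^\infty(U)$, and $d\in\{n,n-1,n-2\}$. Assume that $\eps_k^{d-n+2}\Lambda_k\to0$.
\begin{enumerate}[(i)]
\item If $d=n$, then $\int\chi\big(\tr\cT-(n-1)e\big)\le o(\Lambda_k)$, and $\int\chi\cT(X,X)\ge-o(\Lambda_k)$ for every continuous vector field $X$.
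\item If $d=n-1$, then $\int\chi\big(\tau+|\tr\cN-2e|\big)=o(\Lambda_k)$.
\item If $d=n-2$, then $\int\chi e=o(\Lambda_k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{rank} to $\rho_k:=\Lambda_k^{-1}\chi e\sqrt{\det g_k}$ and to the matrix $T_k$ of contravariant components of $\Lambda_k^{-1}\chi\cT\sqrt{\det g_k}$. The Euclidean divergence of $T_k$ is bounded in $L^1$.

To check the last hypothesis, fix $\delta>0$. By \eqref{low}, the set where $w\le\delta$ or $\chi\le\delta$ has $\rho_k$-mass at most $C\delta+o(1)$. Let $x$ be any other point. Since $|dw|\le C/\eps_k$, both $w$ and $\chi$ exceed $\delta/2$ on a ball of radius $c\delta\eps_k$ about $x$. Therefore
$$\mathcal M_d\rho_k(x)\ge c(\delta)\,\eps_k^{n-2-d}\Lambda_k^{-1}\to\infty.$$
As $\delta$ is arbitrary, the lemma applies.

Represent tensors as matrices in the $g_k$-orthonormal frames obtained from the coordinate frame by Gram--Schmidt. For $Q\in\cP_k$ put
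$$m_Q:=\int_Q\chi e,\qquad\cN_Q:=\int_Q\chi\cN,\qquad s_Q:=\sigma_d(m_Q\Id-\cN_Q),\qquad\beta_Q:=\int_Q\chi(\tr\cN-2e)_+.$$
The frames are equicontinuous and the mesh tends to zero, so $\sum s_Q=o(\Lambda_k)$. By \eqref{point}, $\sum\beta_Q=o(\Lambda_k)$. The eigenvalues of $\cN_Q$ are nonnegative, and their sum is at most $2m_Q+\beta_Q$. At least $n-d+1$ of them lie within $s_Q$ of $m_Q$.

If $d=n$, one eigenvalue lies within $s_Q$ of $m_Q$, so every eigenvalue is at most $m_Q+s_Q+\beta_Q$. Thus
$$\int_Q\chi\cT\ge-(s_Q+\beta_Q)\Id,\qquad\int_Q\chi\tr\cT\le(n-1)m_Q+s_Q.$$
Summing over $Q$ gives (i), because $X$ is constant on each cell up to $o(1)$.

If $d=n-1$, two eigenvalues are at least $m_Q-s_Q$, so the other $n-2$ have sum at most $2s_Q+\beta_Q$. Let $S_Q$ be the span of the corresponding $n-2$ eigenvectors. Pointwise $\tau\le\tr(\cN S_Q)$, so $\int_Q\chi\tau\le2s_Q+\beta_Q$. Also,
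$$\int_Q\chi|\tr\cN-2e|=2m_Q-\tr\cN_Q+2\beta_Q\le2s_Q+2\beta_Q.$$
This gives (ii).

If $d=n-2$, then $3(m_Q-s_Q)\le2m_Q+\beta_Q$. So $m_Q\le3s_Q+\beta_Q$, which gives (iii).
\end{proof}

\section{The limit varifolds and equipartition}\label{sec.equi}

We return to solutions of \eqref{gf}. Fix a coordinate ball $U\Subset M$ and a compact interval $I'\subset I$. Suppose we are given sets $I_\eps\subseteq I'$ whose measures are bounded below. By \eqref{bounds}, Proposition~\ref{disc} and Chebyshev's inequality, there are times $t_\eps\in I_\eps$ at which the pairs form an admissible sequence on $U$, with constants $\Lambda_\eps$.

Consequently, a uniformly bounded function of $(\eps,t)$ which tends to zero along every admissible sequence of time slices tends to zero in $L^1(I')$. We apply this to the errors in Proposition~\ref{three}, divided by $\Lambda$. Part (i) and \eqref{easy} give the following.

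\begin{proposition}\label{psd}
We have $0\le A\le\Id$ and $n-2\le\tr A\le n-1$ at $\mu$-a.e.\ point.
\end{proposition}

The vertices of the polytope $\{a\in[0,1]^n:n-2\le\sum a_i\le n-1\}$ are the vectors of zeros and ones with $n-2$ or $n-1$ ones. Using a Borel eigenbasis of $A$ and a triangulation of this polytope, we obtain a Borel family of probability measures $V_{x,t}$ on planes of dimensions $n-2$ and $n-1$ with
\begin{equation}\label{bary}
\int S\,dV_{x,t}(S)=A(x,t).
\end{equation}
We set $V_t:=V_{x,t}\otimes\mu_t$.

When $\eps\Lambda\to0$ there is a canonical choice. Let $e_1,\dots,e_n$ be a Borel orthonormal eigenbasis of $\cN$, with eigenvalues $\nu_1\ge\dots\ge\nu_n$, and let $P=P^\eps$ be the span of $e_3,\dots,e_n$.

\begin{proposition}\label{equip}
If $\eps\Lambda\to0$, then for every compact $K\subset M\times I$,
$$\int_K\big(|\tr\cN-2e|+\cD+|\cT-eP|\big)=o(\Lambda).$$
\end{proposition}

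\begin{proof}
Part (ii) of Proposition~\ref{three} gives $\int_K(\tau+|\tr\cN-2e|)=o(\Lambda)$ for every $K$. We have $(b-|w|)^2\le|b^2-w^2|$ and $|w|-w\le\zeta$, so \eqref{trace} and Proposition~\ref{disc} yield
\begin{equation}\label{wb}
\int_K\frac{(w-b)^2}{\eps^2}=o(\Lambda).
\end{equation}

By \eqref{boch}, $\cL(w-b)\ge\eta-Cb$. We test this inequality with $\chi w^2$, where $\chi\ge0$ is a cutoff function in spacetime. Note that $|\de_tw|\le C|Z|$, $\Delta w=\de_tw+\eps^{-2}(|u|^2w-p^2)$ and $e\le C\eps^{-2}$ on $\spt\chi$. Hence the formal adjoint $\cL^*$ satisfies
$$|\cL^*(\chi w^2)|\le C\eps^{-1}(|Z|+\sqrt e).$$
By \eqref{wb} and \eqref{bounds},
$$\int\chi w^2\eta\le C\int_{\spt\chi}\frac{|w-b|}\eps(|Z|+\sqrt e)+C\eps^2\Lambda=o(\Lambda).$$
So the integral of $\chi\eta$ over $\{w>\delta\}$ is $o(\Lambda)$ for each $\delta>0$. Since $\eta\le2e$, its integral over $\{w\le\delta\}$ is at most $C\delta\Lambda+o(\Lambda)$, by \eqref{low}. Thus $\int_K\eta=o(\Lambda)$, and \eqref{defect} gives $\int_K\cD=o(\Lambda)$.

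Finally, $|\cT-eP|\le C(\tau+|\tr\cN-2e|+\nu_1-\nu_2)$. Recall that
$$\tau=2\sum_{a\ge3}\big(|\nabla_{e_a}u|^2+\eps^2|\iota_{e_a}\omega|^2\big).$$
It follows that
$$\nu_1-\nu_2\le C\sqrt e\,\big||\nabla_{e_1}u|-|\nabla_{e_2}u|\big|+\tau,$$
$$\big(|\nabla_{e_1}u|-|\nabla_{e_2}u|\big)^2\le|\nabla u|^2-|\psi(e_1,e_2)|\le\eta+C\sqrt{e\tau}.$$
The Cauchy--Schwarz inequality now gives $\int_K(\nu_1-\nu_2)=o(\Lambda)$.
\end{proof}

In this case we define $V_t\otimes dt$ as a subsequential limit of $\Lambda^{-1}e\,\delta_P\,\dvol\,dt$. It has dimension $n-2$ and weight $\mu$, and it satisfies \eqref{bary} by Proposition~\ref{equip}. Since $0\le e-|J|\le\cD$, the proposition and \eqref{trace} also give \eqref{equi}.

\section{Rectifiability and integrality}\label{sec.int}

In this section $\Lambda=1$, and $U\Subset M$ is a coordinate ball. By Propositions~\ref{disc} and~\ref{equip} and Fatou's lemma, for a.e.\ $t$ there is a subsequence along which, at time $t$,
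\begin{equation}\label{slice}
\int_U\Big(\frac{\zeta^2}{\eps^2}+\cD+|\cT-eP|\Big)\to0,\qquad\Big(|\dv\cT|+\frac{|w|}{\eps^2}\Big)\dvol\wto\gamma,
\end{equation}
for a finite measure $\gamma$ on $U$. Fix such a time. Along a further subsequence, the varifolds $e\,\delta_P\,\dvol$ converge on $U$ to an $(n-2)$-varifold $V'$. Its weight is $\mu_t$, and $|\delta V'|\le\gamma$ by \eqref{slice}.

We shall rescale by replacing $g$ with $r^{-2}g$ and $\eps$ with $\eps/r$. This leaves $w$, $p$, $b$, $\zeta$, $\eps^3|D\omega|$ and $P$ unchanged. It multiplies the integral of $|\dv\cT|$ by $r^{3-n}$, and the integrals of $e$ and of the other quantities in \eqref{slice} by $r^{2-n}$.

\subsection{Proof of rectifiability}
We use Allard's rectifiability theorem \cite[5.5(1)]{Allard72}: a $k$-varifold with locally bounded first variation, whose weight has positive upper $k$-density almost everywhere, is rectifiable. It holds on manifolds by local isometric embedding.

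\begin{proposition}\label{rect}
The upper $(n-2)$-density of $\mu_t$ is positive $\mu_t$-a.e.\ in $U$. Hence $V'$ is rectifiable.
\end{proposition}

\begin{proof}
For $\mu_t$-a.e.\ $x$, using coordinate balls,
$$\limsup_{r\to0}\frac{\gamma(\bar B_r(x))}{\mu_t(\bar B_r(x))}<\infty,\qquad\liminf_{r\to0}\frac{\mu_t(\bar B_{2r}(x))}{\mu_t(B_r(x))}<\infty.$$
Suppose that the density vanishes at such a point. Choose $r_k\to0$ along which the second quotient is bounded, and put
$$\Lambda_k:=r_k^{2-n}\mu_t(B_{r_k}(x))\to0.$$
For each $k$, rescale $B_{2r_k}(x)$ to $B_2$ and take $\eps$ sufficiently small. By \eqref{slice}, we obtain an admissible sequence on $B_2$, with constants $\Lambda_k$, such that $\int_{B_1}e\ge\Lambda_k/2$. This contradicts part (iii) of Proposition~\ref{three}.
\end{proof}

\subsection{Analysis of a two-dimensional slice}

\begin{proposition}\label{integral}
The density of $\mu_t$ is a positive integer multiple of $2\pi$ at $\mu_t$-a.e.\ point of $U$.
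\end{proposition}

\begin{proof}
At $\mu_t$-a.e.\ $x$, the varifold $V'$ has a tangent plane $S$ with density $\theta\in(0,\infty)$, and $\gamma(\bar B_r(x))=O(r^{n-2})$. Take normal coordinates $(y,z)\in\R^{n-2}\times\R^2$ at $x$ with $S=\{z=0\}$.

Rescaling and diagonalizing, we obtain an admissible sequence on $B_5$ with $\Lambda_k=1$. Its metrics converge to the Euclidean one, the varifolds $e\,\delta_P$ converge to $\theta$ times the plane $S$, and the first limit in \eqref{slice} still holds. In particular $\int_{B_4}e|P-S|\to0$, so that
\begin{equation}\label{flat}
\int_{B_4}\Big(\frac{\zeta^2}{\eps^2}+\cD+|\cT-eS|\Big)\to0.
\end{equation}

Let $\chi\in C_c^\infty(B_4)$ be nonnegative and equal to $1$ on $B_1^{n-2}\times B_2^2$, and put $f_k(y):=\int\chi e\,dz$. For $1\le a\le n-2$,
$$\de_af_k=\sum_{c=1}^{n-2}\de_c\int\chi(e\,\delta^{ac}-\cT^{ac})\,dz+\int\sum_{l=1}^n\de_l(\chi\cT^{al})\,dz.$$
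By \eqref{flat} and Lemma~\ref{const}, $f_k\to\theta$ in $L^1(B_1^{n-2})$. By Fubini's theorem and Chebyshev's inequality, we can choose discs $\Sigma=\Sigma_k=\{y_k\}\times B_2^2$ with
$$\int_\Sigma e\to\theta,\qquad\int_{\Sigma\cap\{|z|>1/2\}}e\to0,\qquad\int_\Sigma\frac{|w|}{\eps^2}\le C,\qquad\int_\Sigma\Big(\frac{\zeta^2}{\eps^2}+\cD+|\cT-eS|\Big)\to0.$$
By \eqref{low}, for every $\delta>0$,
\begin{equation}\label{lowslice}
\int_{\Sigma\cap\{w\le2\delta\}}e\le C\delta+o(1).
\end{equation}

Let $\varpi$ be the unit two-form of the tangent plane to $\Sigma$, and split $\omega=\eps^{-2}B\varpi+\omega'$ orthogonally. The term $\eps^2|\omega'|^2$ is bounded by the trace of $\cN$ on the normal space of $\Sigma$, which is at most $C|\cT-eS|+o(1)e$. Hence $\int_\Sigma\eps^2|\omega'|^2\to0$. With \eqref{defect}, this gives
$$\int_\Sigma\frac{(w-|B|)^2}{\eps^2}\to0.$$
The functions $w$ and $B$ are $(C/\eps)$-Lipschitz, and $\Sigma$ has dimension two. Therefore $w-|B|\to0$ uniformly on $\Sigma$. For the same reason, $w\to0$ uniformly on $\Sigma\cap\{|z|\ge1\}$.

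Let $\delta\in(0,\frac18)$ be a regular value of all the functions $w|_{\Sigma_k}$. For large $k$, the set $\Omega:=\Sigma\cap\{w>\delta\}$ is a smooth domain compactly contained in $\Sigma$, and $|B|\ge\delta/2$ on $\Omega$. So the sign $\varsigma$ of $B$ is constant on each component of $\Omega$. On $\Omega$ we have $|\hat\omega-\varsigma\varpi|\le C\eps^2|\omega'|/\delta$ and $|J|\le C\sqrt e/\eps$. Using the Cauchy--Schwarz inequality and \eqref{lowslice}, we conclude that
\begin{equation}\label{thetaJ}
\int_\Omega\varsigma J=\int_\Omega\ang{J,\hat\omega}+o(1)=\int_\Omega e+o(1)=\theta+O(\delta)+o(1).
\end{equation}

Choose a smooth function $\vartheta$ with $0\le\vartheta'\le3$, such that $\vartheta(r)=r$ for $r\le1-4\delta$ and $\vartheta(r)=1$ for $r\ge1-2\delta$. Trivialize the bundle over $\Sigma$, so that $\nabla=d-i\alpha$, and consider
$$\tilde J:=\vartheta'(|u|^2)\psi+\big(1-\vartheta(|u|^2)\big)\omega=d\Big(\alpha+\frac{\vartheta(|u|^2)}{|u|^2}\ang{iu,\nabla u}\Big).$$
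On $\de\Omega$ the one-form in parentheses equals $d\arg u$. By Stokes' theorem, the integral of $\tilde J$ over each component of $\Omega$ lies in $2\pi\Z$. Moreover $\tilde J=J$ where $w\ge2\delta$, and $|\tilde J|\le3e$ where $\delta<w<2\delta$. By \eqref{lowslice} and \eqref{thetaJ}, $\theta$ lies within $C\delta$ of $2\pi\Z$. Letting $\delta\to0$ finishes the proof.
\end{proof}

\section{Brakke's inequality and proof of Theorem~\ref{main}}\label{sec.brakke}

We return to a general $\Lambda=o(\eps^{-2})$. By \eqref{bounds}, along a subsequence,
$$\Lambda^{-1}\dv\cT\,\dvol\,dt\wto\sigma,\qquad2\Lambda^{-1}|Z|^2\,\dvol\,dt\wto\nu.$$
The bound $|\dv\cT|\le C\sqrt e\,|Z|$ implies that $\sigma=H\mu$ with $H\in L^2_{\rm loc}(\mu)$. Let $\nu_{\rm ac}$ be the density with respect to $\mu$ of the absolutely continuous part of $\nu$.

For any continuous vector field $X$, expanding $|Z+Y(X)|^2\ge0$ and using \eqref{ident} gives
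$$2|Z|^2\ge2\dv\cT(X)-\cN(X,X).$$
Pass to the limit, letting $X$ range over a countable dense family. At $\mu$-a.e.\ point $(x,t)$ we find
$$\nu_{\rm ac}\ge2\ang{H,X}-\ang{(\Id-A)X,X}\quad\text{for all }X\in T_xM.$$
Thus $H$ is orthogonal to the kernel of $\Id-A$. We can write $H=(\Id-A)X_0$ for a Borel field $X_0$, and the choice $X=X_0$ gives $\ang{(\Id-A)X_0,X_0}\le\nu_{\rm ac}$. Define
$$v(x,S,t):=(\Id-S)X_0(x,t).$$
This is the step that needs Proposition~\ref{psd}, which makes $A$ an average of projections. We have $v\perp S$ and, by \eqref{bary},
\begin{equation}\label{vel}
\int v\,dV_{x,t}=H,\qquad\int|v|^2\,dV_{x,t}=\ang{(\Id-A)X_0,X_0}\le\nu_{\rm ac}.
\end{equation}

\subsection{Proof of Theorem~\ref{main}}
Since $\dv(A\mu)=H\mu$ in the sense of distributions, \eqref{bary} and \eqref{vel} give \eqref{fv} for a.e.\ $t$. Next, integrate \eqref{ident} in time:
$$\mu_t^\eps(\phi_t)-\mu_s^\eps(\phi_s)=\int_s^t\int_M\big(e\,\de_t\phi-\ang{\cT,D^2\phi}-2\phi|Z|^2\big).$$
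Divide by $\Lambda$ and let $\eps\to0$. The first two terms on the right converge, because by \eqref{bounds} no energy concentrates on the time slices $s$ and $t$. By \eqref{fv}, their limit is $\int_s^t\int(\de_t\phi+\ang{d\phi,v})\,dV_{t'}\,dt'$. For the last term, lower semicontinuity and \eqref{vel} give
$$\liminf_{\eps\to0}\Lambda^{-1}\int_s^t\int_M2\phi|Z|^2\ge\int_{M\times(s,t)}\phi\,d\nu\ge\int_s^t\int\phi|v|^2\,dV_{t'}\,dt'.$$
This proves \eqref{brakke}, and hence (i). The argument applies to any $V_t$ satisfying \eqref{bary}, so (ii) follows from Section~\ref{sec.equi}.

Now let $\Lambda=1$. For a.e.\ $t$, the $(n-2)$-varifold $V_t$ has locally bounded first variation by \eqref{fv}, and positive density by Proposition~\ref{rect}. By Allard's theorem it is the rectifiable varifold with weight $\mu_t$. Proposition~\ref{integral} then gives (iii).\qed

\begin{proof}[Proof of Corollary~\ref{closed}]
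Taking $\phi=1$ in \eqref{ident} gives \eqref{hyp} and $\int_0^\infty\int_M|Z|^2\le C\Lambda$. So Theorem~\ref{main} applies on $(0,\infty)$, and $v\in L^2(V_t\otimes dt)$. We may also assume that $\Lambda^{-1}\mu_0^\eps\wto\mu_0$.

For nonnegative $\phi\in C^2_c(M\times[0,\infty))$, the identity displayed in the preceding proof gives $\mu_s(\phi_s)\le\mu_0(\phi_0)+Cs$. Letting $s\to0$ in \eqref{brakke} yields the same inequality with $s=0$.
\end{proof}

\section{Optimality of the energy ranges}\label{sec.sharp}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(a) Let $h(x_1,t):=t^{-1/2}\exp(-x_1^2/4t)$ for $t>0$, and let $c>0$. The pair
$$u=0,\qquad\alpha=c\,\eps^{-2}\Big(\int_0^{x_1}h(\xi,t)\,d\xi\Big)dx_2$$
solves \eqref{gf}. With $\Lambda_\eps=\eps^{-2}$ we get $\mu_t=(\frac14+c^2h^2)\,dx$. Consider the quantity in \eqref{barrier} with $k=n$, $R=1$ and $x_0=(2,0,\dots,0)$. Its limit as $t\to0$ is finite and independent of $c$, because $h\to0$ uniformly on $\{x_1\ge1\}$. At $t=\frac1{4n}$ it tends to infinity with $c$. So \eqref{barrier} fails for large $c$.

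(b) For $\alpha=0$ and real $u$, the system \eqref{gf} is the Allen--Cahn equation. Take the initial datum $\tanh\frac{|x|-1}{2\eps}$, smoothed near the origin. It is classical (see \cite{BK,Ilmanen,FLS}) that, for $0<t<\frac1{2(n-1)}$, the measures $\eps\mu_t^\eps$ are uniformly bounded and converge to a positive multiple of the area measure of the sphere
$$|x|^2=1-2(n-1)t.$$
Fix $s$ in this interval, and take $k=n-2$, $x_0=0$ and $R^2=1-2s$ in \eqref{barrier}. On the sphere we have $R^2-2kt-|x|^2=2(t-s)$. So the integral vanishes at $t=s$ and is positive for slightly larger $t$, and \eqref{barrier} fails.

(c) Bradlow \cite{Bradlow} proved that a line bundle of degree one over a closed Riemann surface of area greater than $4\pi\eps^2$ carries a solution of the vortex equations. This is a critical point of $E_\eps$ with energy $2\pi$. Apply the result to the torus $\R^2/(k^{-1}\Z)^2$, where $k:=\lfloor\sqrt{\Lambda_\eps}\rfloor$; the area condition holds for small $\eps$ because $\eps^2\Lambda_\eps\to0$.

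Lift the solution to $\R^2\times\R^{n-2}$. We obtain a static solution of \eqref{gf} whose energy density is periodic with period $1/k\to0$ and has mean $2\pi k^2$. Hence $\Lambda_\eps^{-1}\mu_t^\eps\wto2\pi\,dx$.
\end{proof}

\section{Initial data independent of $\eps$}\label{sec.fixed}

\begin{proof}[Proof of Theorem~\ref{fixed}]
By the maximum principle, $|u|\le1$. We use the metric $\eps^{-2}g$ and the time $s=t/\eps^2$, so that the pair solves \eqref{gf} with parameter $1$. In these units $|\nabla u|=p$ and $|\omega|=b$. The curvature of $M$ is $O(\eps^2)$ and its derivative is $O(\eps^3)$. Write
$$\square:=\de_s-\Delta,\qquad h(s):=\eps\exp(s/2),$$
and note that $\eps^2s\le h^2$. We work on the interval $[0,s_*]$, where $h(s_*)=h_0$ and $h_0<1$ is a small constant depending on $M$ and the initial datum. The constants in Steps 1 and 2 do not depend on $h_0$.

\emph{Step 1: derivative bounds.} By \eqref{boch},
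$$\square p\le(\tfrac12+2b+C\eps^2)p,\qquad\square b\le p^2+C\eps^2b.$$
Initially $p\le C\eps$ and $b\le C\eps^2$. As long as $\int_0^s\sup_Mb\le1$, the maximum principle gives
$$p\le Ch,\qquad b\le Ch^2,$$
and hence $\int_0^s\sup_Mb\le Ch^2$. For small $h_0$, these bounds therefore hold on all of $[0,s_*]$.

The tensor $\nabla u$ satisfies
$$(\de_s+\nabla^*\nabla)\nabla_ku=(w-|u|^2)\nabla_ku-2i\omega_{kl}\nabla_lu-\mathrm{Ric}_{kl}\nabla_lu.$$
Differentiating this equation and the one for $\omega$, we get
\begin{align*}
\square|\nabla^2u|&\le(\tfrac12+Cb+C\eps^2)|\nabla^2u|+C(p^2+p|D\omega|+\eps^3p),\\
\square|D\omega|&\le C\eps^2|D\omega|+C(p|\nabla^2u|+pb+\eps^3b).
\end{align*}
For small $h_0$, the sum $q:=|\nabla^2u|+|D\omega|$ thus satisfies $\square q\le\frac34q+Ch^2$, with $q\le C\eps^2$ initially. Hence $q\le Ch^2$, and the first equation of \eqref{gf} gives
$$|\de_su-wu|\le Ch^2.$$

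\emph{Step 2: growth of $|u|$.} Fix a point of $M$, and let $F$ solve $F'=\frac12F(1-F^2)$ with $F(0)=|u_0|$. Where $F>|u|$ we have $\de_s(F-|u|)\le\frac12(F-|u|)+Ch^2$. Therefore $|u|\ge F-Ch^2$. With $a:=\exp(s)|u_0|^2$, the explicit solution gives $F^2\ge a/(1+a)$. So, for small $h_0$,
\begin{equation}\label{small}
w\le\tfrac1{100}\quad\text{on }\{a\ge200\}.
\end{equation}

\emph{Step 3: a barrier.} In the present units, \eqref{zeta} gives $\square\zeta\le C\eps^2$. Initially $\zeta\le C\eps$, and $s_*\le2|\log\eps|$, so $\zeta\le C\eps$ on $[0,s_*]$. Using $p\le2w+\zeta$ and \eqref{small}, we find
$$\square w=-(1-2w)w+p^2\le-\tfrac9{10}w+C\eps^2\quad\text{on }\{a\ge200\}.$$
The function $G:=(1+a)^{-3/4}$ satisfies $\de_sG\ge-\frac34G$ and $|\Delta G|\le Ch^2G$. Hence $\square G+\frac9{10}G\ge0$ for small $h_0$. On $\{a\le200\}$, which contains the initial time slice, $G\ge201^{-3/4}$ while $w\le\frac12$. The maximum principle gives
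$$0\le w\le C(G+\eps^2)\quad\text{on }M\times[0,s_*].$$

At time $s_*$ we have $a=h_0^2|u_0|^2/\eps^2$. Returning to the original units and using \eqref{point}, the energy at time $\eps^2s_*\le2\eps^2|\log\eps|$ is at most
$$C\eps^{-2}\int_M(w^2+\zeta^2)\le C+C\eps\int_M(\eps^2+|u_0|^2)^{-3/2}.$$
The energy is nonincreasing, so \eqref{gen} follows.

Finally, put $m(r):=\vol\{|u_0|\le r\}$. Then
$$\eps\int_M(\eps^2+|u_0|^2)^{-3/2}=3\eps^{-2}\int_0^\infty m(\eps r)\,r(1+r^2)^{-5/2}\,dr.$$
By dominated convergence, this is $o(\eps^{-2})$, $o(\eps^{-1})$ or $O(1)$ according as $m(r)$ is $o(1)$, $o(r)$ or $O(r^2)$. In the first two cases we take $\Lambda_\eps$ to be one plus this quantity, and in the last case we take $\Lambda_\eps=1$. A section transverse to the zero section has $m(r)=O(r^2)$.
\end{proof}

\end{document}
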